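\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cF{{\mathcal F}}
\newcommand\cU{{\mathcal U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[On $t$-intersecting $k$-chain-free families]{A short proof of the bound on $t$-intersecting $k$-chain-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of sets is $t$-{\it intersecting} if any two of its members share at least $t$ elements, and $k$-{\it Sperner} if its chains have at most $k$ members.

Frankl conjectured that, for $n+t$ even, no family of subsets of $[n]$ with both properties is larger than the union of the $k$ consecutive layers starting at $(n+t)/2$. Balogh, Linz and Patk\'os proved this for fixed $t$ and $k$ and large $n$. We give a short, self-contained proof that works for all $n$, $t$ and $k$.
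\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and Notation}

Throughout, $n$, $t$ and $k$ are positive integers, and $2^{[n]}$ is the family of all subsets of $[n]:=\{1,\ldots,n\}$. We abbreviate $b_i:=\binom{n}{i}$, so that $b_i=0$ for $i>n$. The members of size $i$ of a family $\cU$ form the subfamily $\cU_i$, and $u_i:=|\cU_i|$. The $r$-shadow $\Delta_r\cU$ consists of the $r$-element sets that lie in some member of $\cU$. We call $\cU\subseteq 2^{[n]}$ an \emph{upset} if $A\in\cU$ and $A\subseteq B\subseteq[n]$ imply $B\in\cU$.

\begin{defn}[$k$-Sperner family]
A family is \emph{$k$-Sperner} if it has no $k+1$ members $A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_k$.
\end{defn}

\begin{defn}[$t$-intersecting family]
A family is \emph{$t$-intersecting} if $|A\cap B|\ge t$ whenever $A$ and $B$ are members of it, not necessarily distinct.
\end{defn}

\subsection{History}

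Each of the two conditions is well understood on its own. The first theorem below is due to Sperner~\cite{S} for $k=1$ and to Erd\H{o}s~\cite{E} in general. The second is the even case of Katona's intersection theorem~\cite{K}.

\begin{theorem}[Sperner, Erd\H{o}s]
The size of a $k$-Sperner family in $2^{[n]}$ is at most the sum of the $k$ largest of the numbers $b_i$.
\end{theorem}

\begin{theorem}[Katona]
For $n+t$ even, a $t$-intersecting family in $2^{[n]}$ has at most $\sum_{i\ge (n+t)/2}b_i$ members.
\end{theorem}

Milner~\cite{M} combined the two conditions in the case $k=1$.

\begin{theorem}[Milner]
A $t$-intersecting $1$-Sperner family in $2^{[n]}$ has at most $b_{\lceil (n+t)/2\rceil}$ members.
\end{theorem}

The case $t=1$ was solved for every $k$ by Frankl~\cite{F1}; see also \cite{G,GMT}. Later, Frankl~\cite{F} put forward the following conjecture and verified it for $t\ge n-O(\sqrt n)$.

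\begin{conjecture}[Frankl]\label{evencase}
For $n>t$ with $n+t$ even, a $t$-intersecting $k$-Sperner family in $2^{[n]}$ has at most $\sum_{i=0}^{k-1}b_{(n+t)/2+i}$ members.
\end{conjecture}

The sets whose sizes lie between $\frac{n+t}{2}$ and $\frac{n+t}{2}+k-1$ attain this bound. The closest earlier result to ours is the main theorem of~\cite{BLP}.

\begin{theorem}[Balogh, Linz and Patk\'os]\label{blp}
Conjecture~\ref{evencase} holds when $n$ is sufficiently large in terms of $t$ and $k$.
\end{theorem}

Their proof uses two compressions to confine the family to a bounded number of layers. It then solves a weighted problem on Katona's circle by means of four systems of inequalities between the layer sizes. They also proposed an extremal family for odd $n+t$, which Yang and Zhang~\cite{YZ} recently showed is not optimal in general. We do not treat the odd case.

\subsection{New Results}

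We give a simpler proof of Theorem~\ref{blp}. It needs no assumption on the size of $n$, so it also settles Conjecture~\ref{evencase}, which to our knowledge was open.

\begin{theorem}\label{main}
Let $t\le n$ with $n+t$ even, and put $m:=\frac{n+t}{2}$. For every $k$, every $t$-intersecting $k$-Sperner family $\cF\subseteq 2^{[n]}$ satisfies
\[
|\cF|\le \binom{n}{m}+\binom{n}{m+1}+\cdots+\binom{n}{m+k-1}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{main}}

\subsection{Main ideas}

We treat the two hypotheses one at a time, by passing to the upset $\cU$ generated by $\cF$. The $k$-Sperner property gives $|\cF|\le\sum_i c_iu_i$ for explicit weights $c_i$ that are nondecreasing in $i$. The $t$-intersecting property, which $\cU$ inherits, shows that each set of $\cU$ below layer $m$ is paid for by a set missing from a higher layer, where the weight is at least as large.

The tools are classical. Averaging over maximal chains is Lubell's method~\cite{L}, and the pairing of layers comes from Katona's proof of his intersection theorem~\cite{K}. Weighted forms of that theorem have also been studied before, for instance in~\cite{ABEK}. What we add is the reduction in Lemma~\ref{chains}.

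\subsection{Chain Counting Argument}

For $0\le i\le n$ let
\[
c_i:=\max\left\{0,\ 1-\frac{b_{i+k}}{b_i}\right\}.
\]
The ratio $b_{i+k}/b_i=\binom{n-i}{k}\big/\binom{i+k}{k}$ is nonincreasing in $i$, so
\begin{equation}\label{mono}
0\le c_0\le c_1\le\cdots\le c_n.
\end{equation}

\begin{lemma}\label{chains}
If a $k$-Sperner family $\cF$ is contained in an upset $\cU\subseteq 2^{[n]}$, then $|\cF|\le\sum_{i=0}^n c_iu_i$.
\end{lemma}

\begin{proof}
We may assume that $\cU\ne\emptyset$. Fix a maximal chain $\emptyset=C_0\subset C_1\subset\cdots\subset C_n=[n]$. Its members in $\cU$ are $C_s,C_{s+1},\ldots,C_n$ for some $s$, and at most $k$ of these are in $\cF$. The sequence $b_s,b_{s+1},\ldots$ is unimodal, so its $k$ largest terms can be taken to be consecutive, say $b_a,\ldots,b_{a+k-1}$ with $s\le a\le n$. Hence
\[
\sum_{i:\,C_i\in\cF}b_i\ \le\ b_a+\cdots+b_{a+k-1}
\ =\ \sum_{i=a}^n(b_i-b_{i+k})\ \le\ \sum_{i:\,C_i\in\cU}c_ib_i,
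\]
where the last step uses $c_ib_i=\max\{0,b_i-b_{i+k}\}$. Now average over all maximal chains. A given $i$-element set lies on a fraction $1/b_i$ of them, so the left side averages to $|\cF|$ and the right side to $\sum_i c_iu_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The intersection condition enters through an inequality of Katona~\cite{K}. We first deduce the theorem from it, and then prove it for completeness.

\begin{lemma}[Katona]\label{pair}
If $\cU\subseteq 2^{[n]}$ is $t$-intersecting, $t\le i\le n$ and $j=n+t-1-i$, then $u_i+u_j\le b_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} using Lemma~\ref{pair}]
Let $\cU$ consist of the subsets of $[n]$ that contain a member of $\cF$. This is a $t$-intersecting upset, and $u_i=0$ for $i<t$. As $i$ runs through $t,\ldots,m-1$, the index $j=n+t-1-i$ runs through $n-1,\ldots,m$. For each such pair, \eqref{mono} and Lemma~\ref{pair} give
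\begin{equation}\label{key}
c_iu_i+c_ju_j\le c_j(u_i+u_j)\le c_jb_j.
\end{equation}
For the remaining layer we have $c_nu_n\le c_nb_n$. Finally, $c_jb_j=b_j-b_{j+k}$ for $j\ge m$, because $m>n/2$. Therefore, by Lemma~\ref{chains},
\[
|\cF|\le\sum_{i=0}^n c_iu_i\le\sum_{j=m}^n(b_j-b_{j+k})=b_m+\cdots+b_{m+k-1}.\qedhere
\]
\end{proof}

The shadow estimate in the next proof is a case of Katona's shadow theorem~\cite{K}. We obtain it by the standard rank argument of Frankl and Wilson~\cite{FW}; for its use in bounding shadows, see also \cite{FF,GLX}.

\begin{proof}[Proof of Lemma~\ref{pair}]
Put $r:=i-t+1=n-j$. If an $r$-element set lies in some $A\in\cU_i$, then its complement has size $j$ and meets $A$ in exactly $t-1$ elements, so the complement is not in $\cU$. Thus $|\Delta_r\cU_i|+u_j\le b_j$, and it remains to show that $u_i\le|\Delta_r\cU_i|$.

For $T\subseteq[n]$, define $x_T\colon\cU_i\to\mathbb R$ by $x_T(A)=1$ if $T\subseteq A$ and $x_T(A)=0$ otherwise. Let $V$ be the span of the $x_S$ with $|S|=r$. Such an $x_S$ is zero unless $S\in\Delta_r\cU_i$, so $\dim V\le|\Delta_r\cU_i|$. Moreover, $x_T\in V$ whenever $|T|\le r$, since
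\[
\sum_{S\supseteq T,\ |S|=r}x_S=\binom{i-|T|}{r-|T|}x_T
\]
and the coefficient is positive. For $B\in\cU_i$, consider the function
\[
p_B(A):=\prod_{\ell=t}^{i-1}\bigl(|A\cap B|-\ell\bigr)\qquad(A\in\cU_i).
\]
Substituting $|A\cap B|=\sum_{y\in B}x_{\{y\}}(A)$ and expanding writes $p_B$ as a linear combination of functions $x_T$ with $|T|\le i-t<r$. Hence $p_B\in V$. As $\cU_i$ is $t$-intersecting, $p_B(A)=0$ for all $A\ne B$, while $p_B(B)\ne0$. So the $u_i$ functions $p_B$ are linearly independent, and $u_i\le\dim V\le|\Delta_r\cU_i|$.
\end{proof}

{\bf Remark.} For Theorem~\ref{blp} alone, even Lemma~\ref{pair} can be omitted. It was used only to get $c_iu_i+c_ju_j\le c_jb_j$ in \eqref{key}, and for $n\ge(2t+3k)^2$ this can be seen directly. Choose uniformly at random a pair $(A,B)$ of subsets of $[n]$ with $|A|=i$, $|B|=j$ and $|A\cap B|=t-1$. At most one of the two sets is in $\cU$, so $u_i/b_i+u_j/b_j\le1$. It therefore suffices to check that $c_ib_i\le c_jb_j$. If $2i+k\le n$, then $c_i=0$. Otherwise, every $\ell$ with $i\le\ell\le j+k$ satisfies $|2\ell-n|<2t+3k\le\sqrt n$. Since $b_{\ell-1}+b_{\ell+1}\le2b_\ell$ whenever $(2\ell-n)^2\le n+2$, the sequence $b_i,\ldots,b_{j+k}$ is concave, and so $b_i-b_{i+k}\le b_j-b_{j+k}$, as required. This pairing of layers and this concavity also appear in~\cite{BLP}, as parts of the argument on the circle.

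\end{document}
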